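\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pgag}{\textsc{Point Guard Art Gallery}}
\newcommand{\vgag}{\textsc{Vertex Guard Art Gallery}}
\newcommand{\shs}{\textsc{Strip Hitting Set}}
\newcommand{\csp}{\textsc{2-CSP}}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\rng}[2]{[#1\,..\,#2]}

\title{One Polygon for the Parameterized Hardness\\ of Art Gallery Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \pgag{} one looks for $k$ points of an $n$-vertex simple polygon that together see all of it. In \vgag{} these points must be vertices. Bonnet and Miltzow proved that neither problem has an $f(k)n^{o(k/\log k)}$-time algorithm unless the Exponential Time Hypothesis fails, using a separate construction for each. We give a short proof of both theorems with a single polygon. It consists of a rectangle, a row of congruent trapezoids, and triangular pockets, all given by explicit coordinates.
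\end{abstract}

\section{Introduction}

A guard at a point $g$ of a simple polygon $\PP$ \emph{sees} a point $q$ if the segment $gq$ stays inside $\PP$. Given $\PP$ and an integer $k$, \pgag{} asks whether $k$ guards can see all of $\PP$. \vgag{} asks the same question for guards standing on vertices. We write $n$ for the number of vertices of $\PP$.

Both problems are NP-hard~\cite{Aggarwal,LeeLin} and APX-hard~\cite{ESW}, and the first is $\exists\mathbb R$-complete~\cite{AAM,Stade}. Both can be solved in time $n^{O(k)}$. Enumeration does this for vertex guards, and real algebraic geometry does it for point guards, as observed by Sharir (see~\cite{EH}). Bonnet and Miltzow~\cite{BM} showed that, under the Exponential Time Hypothesis (ETH), the exponent is optimal up to a logarithmic factor.

\begin{theorem}[Point guards~\cite{BM}]\label{thm:point}
Assuming the ETH, there is no computable function $f$ for which \pgag{} on simple polygons can be decided in time $f(k)n^{o(k/\log k)}$.
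\end{theorem}

\begin{theorem}[Vertex guards~\cite{BM}]\label{thm:vertex}
Assuming the ETH, there is no computable function $f$ for which \vgag{} on simple polygons can be decided in time $f(k)n^{o(k/\log k)}$.
\end{theorem}

The proof in~\cite{BM} is the only one we know of. It starts from a lower bound of Marx~\cite{Marx}, passes through a set cover problem and \textsc{Structured 2-Track Hitting Set}, and then builds two different polygons. For point guards, triples of weak linkers force the guards onto exact positions. For vertex guards, another linker encodes a permutation, and a filter gadget excludes the unwanted reflex vertices that this linker creates.

We start from the same lower bound of Marx, stated for binary constraint satisfaction (\csp), and derive both theorems from one reduction.

\begin{theorem}[One reduction for both variants]\label{thm:main}
Given a \csp{} instance $\Gamma$ with $\kappa$ constraints over an alphabet of size $s$, one can compute in polynomial time a simple polygon $\PP$ with $O(\kappa^2s^2)$ vertices and an integer $k\le 18\kappa+1$ such that:
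\begin{enumerate}
\item[(a)] if $\Gamma$ is satisfiable, then $k$ vertices of $\PP$ see all of $\PP$;
\item[(b)] if at most $k$ points of $\PP$ see all the vertices of $\PP$, then $\Gamma$ is satisfiable.
\end{enumerate}
\end{theorem}

The polygon has no linkers or filters, and its only gadget is the triangular pocket. By (a) and (b), the same instances work whether the guards range over the vertices, the boundary or the whole polygon, and whichever of these three sets has to be seen. Theorem~\ref{thm:main} is unconditional. It therefore also gives W[1]-hardness, and it transfers lower bounds for \csp{} obtained from other hypotheses. (See~\cite{SH} for recent work that replaces the ETH by another hypothesis.)

Several of our ingredients have been used before. Pockets are classical~\cite{LeeLin,ESW}. From~\cite{BM} we take the encoding of intervals by pockets, and the use of two opposite chains of inequalities to force an equality; a related argument appears in~\cite{MP}. Jansen~\cite{Jansen} used clauses with three threshold literals to prove a hitting set problem W[1]-hard, and our clauses are of that kind. Confining guards to disjoint visibility regions, and projecting their positions through an opening, are standard in $\exists\mathbb R$-hardness proofs~\cite{AAM,Stade}. Our contribution is a layout in which a single pocket tests a whole clause, for point guards and vertex guards alike.

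\section{Proof Ideas}\label{sec:ideas}

The tip of a triangular pocket is visible only from a cone. If the guards stand on a horizontal floor, a pocket therefore demands a guard in some interval of that floor. Suppose that two neighboring guards encode numbers $a$ and $a'$ by their positions. An interval that starts in the range of the first guard and ends in the range of the second expresses a clause $a>b\,\vee\,a'\le b$. One such clause for every $b$ enforces $a\ge a'$.

Clauses with two threshold literals can be solved in polynomial time (see~\cite{Jansen,AKLSZ}). Three literals are much stronger: the clause $x<b\,\vee\,x>b\,\vee\,y\le\varphi(b)$ says that $x=b$ implies $y\le\varphi(b)$, and $\varphi$ can be any function.

We obtain the third literal from a door. The guards stand in a row of identical rooms below a very high hall (Figure~\ref{fig:polygon}). Through the doors, the tip of a pocket in the ceiling lights the same short stretch of floor in every room. The sides of its cone provide thresholds for two guards in different rooms. The edge of a door provides a threshold for a third guard, in a room between them. All other guards stand outside the lit stretches.

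Point guards need little extra work. Thin pockets keep them very close to the floor, and we round each of them to the nearest vertex on the floor.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!15] (0,6)--(4.2,0)--(4.625,0)--cycle;
\fill[black!15] (0,6)--(7.5,0)--(8.375,0)--cycle;
\fill[black!15] (0,6)--(11.25,0)--(11.7,0)--cycle;
\draw[dashed] (4.2,0)--(0,6)--(11.7,0);
\draw[thick] (-0.5,1.2)
 --(3,1.2)--(3,0.8)--(2.7,0.92)--(3,0.68)--(3,0.3)--(2.7,0.32)--(3,0.22)
 --(3,0)--(5.2,0)--(3.7,1.2)
 --(6,1.2)--(6,0.8)--(5.7,0.92)--(6,0.68)--(6,0.3)--(5.7,0.32)--(6,0.22)
 --(6,0)--(8.6,0)--(6.7,1.2)
 --(9,1.2)--(9,0.8)--(8.7,0.92)--(9,0.68)--(9,0.3)--(8.7,0.32)--(9,0.22)
 --(9,0)--(12.3,0)--(9.7,1.2)
 --(13.2,1.2)--(13.2,5.2)--(12.9,5.2)--(12.6,6)--(12.6,5.2)
 --(1.56,5.2)--(0,6)--(0.56,5.2)--(-0.5,5.2)--cycle;
\node at (9.5,3.8) {hall};
\node[right] at (0.9,5.85) {\small strip pocket};
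\node[left] at (12.6,5.7) {\small hall pin};
\node[left] at (2.7,0.85) {\small row pocket};
\node[left] at (2.7,0.25) {\small slot pin};
\node at (4.1,-0.35) {\small room 1};
\node at (7.3,-0.35) {\small room 2};
\node at (10.6,-0.35) {\small room 3};
\end{tikzpicture}
\caption{The polygon, not to scale. The dashed lines bound the cone of a strip pocket, and the shaded beams are the parts of this cone that pass through the doors. In the actual construction the ceiling is so high that the beams are almost parallel.}
\label{fig:polygon}
\end{figure}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the one external result that we use. Section~\ref{sec:strip} reduces \csp{} to a hitting set problem on a grid, whose rows correspond to the rooms. Section~\ref{sec:polygon} builds the polygon and proves Theorems~\ref{thm:point}--\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

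We write $\rng ab$ for the set of integers from $a$ to $b$, and $[a]$ for $\rng 1a$. The notation $[a,b]$ is reserved for real intervals. Polygons are closed sets. Consecutive vertices may be collinear, as they are in the vertex guard construction of~\cite{BM}.

\paragraph{Encoding.}
As in~\cite{BM}, the coordinates of our $n$-vertex polygons are fractions whose numerators and denominators have $O(\log n)$ bits.

\paragraph{ETH-based lower bounds.}
The ETH states that, for some $\varepsilon>0$, \textsc{3-SAT} on $\nu$ variables cannot be solved in time $O(2^{\varepsilon\nu})$.

An instance $\Gamma$ of \csp{} consists of a graph $(V,E)$, an alphabet $[s]$, and a relation $R_e\subseteq[s]^2$ for each edge $e=uv$. It is \emph{satisfiable} if there are values $a_v\in[s]$, for $v\in V$, such that $(a_u,a_v)\in R_e$ for every edge $e=uv$. Its number of constraints is $\kappa=|E|$. We assume without loss of generality that no relation is empty and no vertex is isolated, so $|V|\le2\kappa$. The problem is W[1]-hard in $\kappa$, since it generalizes \textsc{Clique}.

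\begin{theorem}[Marx~\cite{Marx}; see~\cite{KMPS} for this formulation]\label{thm:marx}
If \csp{} can be decided in time $f(\kappa)s^{o(\kappa/\log\kappa)}$ for a computable function $f$, then the ETH fails.
\end{theorem}

\section{Parameterized hardness of \shs}\label{sec:strip}

We first rewrite a \csp{} instance $\Gamma$ as a formula $\Phi$ with threshold literals. Let $t=s^2$. List the pairs of each $R_e$, with repetitions, using the indices $b\in\rng{-t}{t}$. For an endpoint $v$ of $e$, let $\varphi_{e,v}(b)\in[s]$ be the value that the $b$-th pair gives to $v$. Then $\Gamma$ is satisfiable if and only if there are indices $b_e$ and values $a_v$ such that
\begin{equation}
\varphi_{e,v}(b_e)=a_v\qquad\text{for all } e\in E \text{ and } v\in e. \tag{$*$}
\end{equation}

We use the \emph{names} $\bar x_e,x_e$ for $e\in E$, and $\bar y_v,y_v$ for $v\in V$. The formula has $M=5\kappa+|V|$ \emph{blocks}, of the four types below, numbered from $1$ to $M$ in order of type. Each block contains one clause for every $b\in\rng{-t}{t}$.
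\begin{align}
&\text{For each } e\in E: && \underline{\bar x_e<b}\ \vee\ x_e\le -b. \label{b1}\\
&\text{For each } e\in E,\ v\in e: && \bar x_e\ge 1-b\ \vee\ \underline{x_e>b}\ \vee\ y_v\le\varphi_{e,v}(b). \label{b2}\\
&\text{For each } e\in E,\ v\in e: && \bar x_e\ge 1-b\ \vee\ \underline{x_e>b}\ \vee\ \bar y_v\le-\varphi_{e,v}(b). \label{b3}\\
&\text{For each } v\in V: && \bar y_v\ge -b\ \vee\ \underline{y_v>b}. \label{b4}
\end{align}
Each block has its own \emph{copy} of every name that it mentions. A copy is a variable with range $\rng{-t}{t}$, and there are $N=14\kappa+2|V|\le18\kappa$ copies in total. The underlined copy is the \emph{pivot} of its block. The formula $\Phi$ requires that all clauses hold, and that the copies of each name are \emph{non-increasing} in the order of the blocks.

\begin{lemma}\label{lem:formula}
$\Phi$ is satisfiable if and only if $\Gamma$ is satisfiable.
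\end{lemma}

\begin{proof}
Given a solution of $(*)$, set all copies of $x_e,\bar x_e,y_v,\bar y_v$ to $b_e,-b_e,a_v,-a_v$, respectively. The clauses \eqref{b1} and \eqref{b4} hold. In \eqref{b2} and \eqref{b3}, one of the first two literals holds if $b\ne b_e$, and the third holds if $b=b_e$.

Conversely, take a solution of $\Phi$. Let $b_e$ be the value of $x_e$ in its block \eqref{b1}. The clause whose index $b$ is the value of $\bar x_e$ shows that $\bar x_e\le-b_e$ in that block. Let $a_v$ be the value of $y_v$ in its block \eqref{b4}. The clause with $b=a_v$ shows that $\bar y_v\ge-a_v$ in that block. Copies are non-increasing, so in the blocks \eqref{b2} and \eqref{b3} we have
\[
x_e\le b_e,\qquad \bar x_e\le -b_e,\qquad y_v\ge a_v,\qquad \bar y_v\ge -a_v .
\]
In their clauses with $b=b_e$, the first two literals are thus false. The third literals give $a_v\le\varphi_{e,v}(b_e)$ and $-a_v\le-\varphi_{e,v}(b_e)$, which is $(*)$.
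\end{proof}

We now place $\Phi$ on a grid $[m]\times[W]$. The point $(i,p)$ lies in \emph{row} $i$ and \emph{column} $p$. Points are ordered lexicographically, that is, row by row. For a fixed \emph{radius} $\rho\in[W]$, we consider two kinds of sets, each specified with a non-empty interval $I$ of this order, called its \emph{span}.
\begin{itemize}
\item A \emph{row set} is a span $I$ contained in a single row.
\item A \emph{strip set} with \emph{center} $c\in[W]$ is a set $\{(i,p)\in I: |p-c|\le\rho\}$.
\end{itemize}

\begin{quote}
\textbf{\shs}\\
\textbf{Input:} Integers $m,W,\rho$, and a list $\FF$ of row sets and strip sets in which the strip sets have distinct centers. Among the row sets, $N$ pairwise disjoint ones are marked as \emph{slots}, at least one in each row.\\
\textbf{Question:} Are there $N$ grid points that together meet every set of $\FF$?
\end{quote}
A solution necessarily consists of one point from each slot.

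\begin{theorem}\label{thm:strip}
From $\Gamma$ one can compute in polynomial time an equivalent instance of \shs{} with $N\le18\kappa$ and $mW+|\FF|=O(\kappa^2s^2)$.
\end{theorem}

\begin{proof}
Let $\rho=2t$ and $W=10t(M+1)$. Create one row for each name, and denote the row by that name. Edge names come before vertex names, and each barred name comes just before its unbarred partner. The literals of \eqref{b1}--\eqref{b4} are then written in the order of their rows.

\textbf{Slots.}
The copy of a name $z$ in block $j$ gets the slot $\{z\}\times\rng{o-t}{o+t}$, with \emph{origin}
\[
o=\begin{cases}
10tj+(2t+1)&\text{if it is a pivot with literal } z<b,\\
10tj-(2t+1)&\text{if it is a pivot with literal } z>b,\\
10tj&\text{otherwise.}
\end{cases}
\]
Choosing the point $(z,o+a)$ gives the value $a$ to this copy. Two origins in one row differ by at least $6t-2>2t$. So the slots are disjoint, and they appear in the order of the blocks.

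\textbf{Monotonicity.}
For consecutive slots of row $z$, with origins $o<o'$, add the row sets $\{z\}\times\rng{o+b+1}{o'+b}$ for all $b\in\rng{-t}{t}$. If the two copies have values $a$ and $a'$, such a set is hit exactly when $a>b$ or $a'\le b$. This holds for every $b$ if and only if $a\ge a'$.

\textbf{Clauses.}
For the clause with index $b$ in block $j$, add a strip set with center $10tj+b$. These centers are distinct. If a literal $z\ge\lambda$ precedes the pivot, the span starts at $(z,10tj+\lambda)$; otherwise it starts at the first point of the pivot's row. If a literal $z\le\mu$ follows the pivot, the span ends at $(z,10tj+\mu)$; otherwise it ends at the last point of the pivot's row.

This set uses only columns within distance $3t$ of $10tj$, while the slots of block $j'$ lie within distance $3t+1$ of $10tj'$. Hence it meets only slots of block $j$. Consider the point chosen for a copy in block $j$, and let $a$ be its value.
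\begin{itemize}
\item If the copy is not the pivot, its column is at distance $|a-b|\le\rho$ from the center. So the point is in the set exactly when it is in the span, that is, when its literal is true.
\item If the copy is the pivot, its whole row is in the span. So the point is in the set exactly when $|a-b\pm(2t+1)|\le2t$. This means $a<b$ for the sign $+$, and $a>b$ for the sign $-$.
\end{itemize}
Thus the set is hit if and only if the clause is satisfied.

The solutions of the instance are therefore the solutions of $\Phi$, and Lemma~\ref{lem:formula} applies. Finally, $m=O(\kappa)$, and both $W$ and $|\FF|$ are $O(\kappa t)$.
\end{proof}

\section{Parameterized hardness of the point guard and vertex guard variants}\label{sec:polygon}

Fix an instance of \shs. We build a polygon $\PP$ and allow $k=N+1$ guards, one for each slot and one for the hall.

\paragraph{Construction.}
Let
\[
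D=5W,\qquad L=(m+1)D,\qquad H=100\,|\FF|\,L .
\]
We identify the grid point $(i,p)$ with the point $(iD+p,0)$ of the plane. The order of the grid becomes the order from left to right. If the span of a set $S\in\FF$ runs from $(\alpha,0)$ to $(\beta,0)$, the \emph{base} of $S$ is the segment $[\alpha-\frac14,\beta+\frac14]\times\{0\}$.

The \emph{hall} is the rectangle $[-HL,L+3]\times[1,H-1]$. For $i\in[m]$, put $w_i=iD-\rho-\frac14$. \emph{Room} $i$ is the trapezoid whose parallel sides are
\[
\text{the \emph{floor} } [w_i,\,iD+W+1]\times\{0\}
\quad\text{and the \emph{door} } [w_i,\,iD+\rho+\tfrac14]\times\{1\}.
\]
Its left wall is vertical, and its door consists of the points at height $1$ whose abscissa is within $\rho+\frac14$ of $iD$.

A pocket is specified by a point, its \emph{root}, and a segment of the $x$-axis, its \emph{base}. Their convex hull is its \emph{cone}. We use the following pockets.
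\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
Pocket & One for & Root & Base\\ \hline
slot pin & the $j$-th slot from the left in row $i$ & $(w_i-\frac1H,\ \frac jH)$ & that of the slot\\
row pocket & the $j$-th set of $\FF$, if a row set in row $i$ & $(w_i-\frac1H,\ \frac12+\frac jH)$ & that of the set\\
strip pocket & each strip set, with center $c$ & $(-Hc,\ H)$ & that of the set\\
hall pin & the hall & $(L+1,\ H)$ & $[L+1,L+2]\times\{0\}$
\end{tabular}
\end{center}
In particular, each slot has both a pin and a row pocket. For the first two kinds, the \emph{wall pockets}, the pocket itself is the part of the cone with $x\le w_i$. For the last two kinds, it is the part with $y\ge H-1$. Every pocket is a triangle, and its side opposite the root is its \emph{mouth}.

Let $\PP$ be the union of the hall, the rooms and the pockets. Its vertices are its corners together with all the grid points.

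\begin{lemma}\label{lem:simple}
$\PP$ is a simple polygon with $n=\Theta(mW+|\FF|)$ vertices. It can be computed in time polynomial in $n$, and its coordinates have $O(\log n)$ bits.
\end{lemma}

\begin{proof}
Room $i$ and the cones of its wall pockets lie in the vertical \emph{band} $|x-iD|\le W+1$. These bands are pairwise disjoint and contained in $0<x<L$.

Consider a wall pocket whose root has height $h$. We have $h<1$, and the base is at distance at least $1$ from the wall, so the two sides through the root have slopes in $(-1,0)$. The pocket therefore occupies only heights in $(h-\frac1H,h]$. Within one room, these ranges are pairwise disjoint and contained in $(0,1)$.

A point of a strip pocket with center $c$ has the form
\begin{equation}\label{eq:pocket}
\bigl(-hc+(1-\tfrac hH)z',\ h\bigr),\qquad h\in[H-1,H],\quad z'\in[0,L].
\end{equation}
Its abscissa lies in $[-Hc,-Hc+c+1]$. Since $c+1<H$, these ranges are disjoint for distinct centers, and they lie in $(-HL,0)$. The abscissas of the hall pin lie in $[L+1,L+2]$.

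So each room is attached to the hall along its door, each pocket is attached to a room or to the hall along its mouth, and the pieces have no other contact. Their union is a simple polygon. Each coordinate results from a constant number of arithmetic operations on integers bounded by $H$, and $H$ is polynomial in $n$.
\end{proof}

\paragraph{Correctness.}
The next lemma describes the sight lines through the doors.

\begin{lemma}\label{lem:door}
Let $q$ be a point of a strip pocket with center $c$, and let $z\in[0,L]$. The segment from $(z,0)$ to $q$ reaches height $1$ at an abscissa within $\frac1{50}$ of $z-c$.
\end{lemma}

\begin{proof}
By \eqref{eq:pocket}, $q=(-hc+\theta,h)$ with $h\ge H-1$ and $\theta\in[0,L]$. The abscissa in question is $z-c+(\theta-z)/h$, and $|\theta-z|/h\le L/(H-1)\le\frac1{50}$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the instance has a solution, then $N+1$ vertices see all of $\PP$.
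\end{lemma}

\begin{proof}
Place guards on the $N$ points of the solution and on an endpoint of the mouth of the hall pin. The hall, the hall pin and the rooms are convex, and each contains a guard.

Let $q$ be a point of any other pocket. Let $g=(iD+p,0)$ be a guard in the set of $\FF$ that defines this pocket. Then $g$ lies on the base, so the segment $gq$ stays in the cone and crosses the mouth. For a wall pocket, the mouth splits $gq$ into a part in room $i$ and a part in the pocket. For a strip pocket with center $c$, we have $|p-c|\le\rho$, so by Lemma~\ref{lem:door} the segment also crosses the door of room $i$. The door and the mouth split it into parts in the room, the hall and the pocket. In both cases $g$ sees $q$.
\end{proof}

\begin{lemma}\label{lem:sound}
If at most $N+1$ points of $\PP$ see all the roots, then the instance has a solution.
\end{lemma}

\begin{proof}
A point that sees a root lies in the cone of that root, because $\PP$ coincides with the cone near the root and lies in $y\ge0$.

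The cones of the $N+1$ pins are pairwise disjoint. Indeed, the cone of the hall pin lies in $x>L$, and all other cones lie in $x<L$. Slot pins of different rooms have their cones in different bands. For two slot pins of one room, the roots are on a common vertical line to the left of both bases, the bases are disjoint, and the lower root has its base further left.

Hence each of these cones contains exactly one guard, and there are no other guards. The guard in the cone of the hall pin sees no other root, so we discard it. Each of the $N$ remaining guards $g=(x,y)$ lies in some room $i$ or in one of its wall pockets, at height $y\le|\FF|/H$. We \emph{round} $g$ to the pair $(i,p)$, where $p$ is an integer nearest to $x-iD$.

Suppose that $g$ sees the root $r$ of the row pocket or strip pocket of $S\in\FF$. The ray from $r$ through $g$ meets the base of $S$ at a point $(z,0)$. Per unit of height, this ray moves horizontally by at most $2L$. For a row pocket, this is because $r$ has height at least $\frac12$; for a strip pocket, the rate is $c+z/H\le L$. Therefore
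\[
|x-z|\le 2L\cdot|\FF|/H=\tfrac1{50}.
\]
Let the span of $S$ run from $(\alpha,0)$ to $(\beta,0)$. Then $x$ is within $\frac14+\frac1{50}<\frac12$ of $[\alpha,\beta]$. As $\alpha$ and $\beta$ are integers,
\begin{equation}\label{eq:span}
\alpha\le iD+p\le\beta .
\end{equation}

If $S$ is a row set, its cone lies in the band of its row. That row must be $i$, and \eqref{eq:span} gives $(i,p)\in S$. Thus the rounded guards hit all the row sets. These include the $N$ disjoint slots, so all $N$ rounded guards are grid points.

If $S$ is a strip set with center $c$, then \eqref{eq:span} now shows that $(i,p)$ is in its span. The segment $gr$ can leave room $i$ and its wall pockets only through the door. By Lemma~\ref{lem:door} with $q=r$, this gives $|z-c-iD|\le\rho+\frac14+\frac1{50}$. Hence
\[
|x-iD-c|\le\rho+\tfrac14+\tfrac2{50}<\rho+\tfrac12 ,
\]
and so $|p-c|\le\rho$. Thus $(i,p)\in S$, and the rounded guards hit all the strip sets as well.
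\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:strip}, build $\PP$, and set $k=N+1\le18\kappa+1$. Lemma~\ref{lem:simple} bounds the size of $\PP$. Lemma~\ref{lem:complete} gives (a). Lemma~\ref{lem:sound} gives (b), since the roots are vertices.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:point} and~\ref{thm:vertex}]
By Theorem~\ref{thm:main}, the pair $(\PP,k)$ is equivalent to $\Gamma$, both as an instance of \pgag{} and as an instance of \vgag. We have $k=\Theta(\kappa)$ and $n=O(\kappa^2s^2)$. An $f(k)n^{o(k/\log k)}$-time algorithm for either problem, with $f$ computable, would thus decide \csp{} in time $f'(\kappa)s^{o(\kappa/\log\kappa)}$ for a computable $f'$. By Theorem~\ref{thm:marx}, the ETH would fail.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\exists\mathbb R$-complete. \emph{J. ACM} 69(1):4:1--4:70, 2022.

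\bibitem{Aggarwal} A.~Aggarwal. \emph{The art gallery theorem: its variations, applications and algorithmic aspects}. PhD thesis, Johns Hopkins University, 1984.

\bibitem{AKLSZ} A.~Agrawal, K.~V.~K. Knudsen, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi. The parameterized complexity of guarding almost convex polygons. In \emph{SoCG}, 2020. arXiv:2003.07793.

\bibitem{BM} \'E.~Bonnet and T.~Miltzow. Parameterized hardness of art gallery problems. \emph{ACM Trans. Algorithms}, 2020. Preliminary version in \emph{ESA}, 2016. arXiv:1603.08116.

\bibitem{EH} A.~Efrat and S.~Har-Peled. Guarding galleries and terrains. \emph{Inf. Process. Lett.} 100(6):238--245, 2006.

\bibitem{ESW} S.~Eidenbenz, C.~Stamm, and P.~Widmayer. Inapproximability results for guarding polygons and terrains. \emph{Algorithmica} 31(1):79--113, 2001.

\bibitem{Jansen} B.~M.~P. Jansen. On structural parameterizations of Hitting Set: hitting paths in graphs using 2-SAT. arXiv:1507.05890, 2015.

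\bibitem{KMPS} Karthik C.~S., D.~Marx, M.~Pilipczuk, and U.~Souza. Conditional lower bounds for sparse parameterized 2-CSP: a streamlined proof. In \emph{SOSA}, 2024. arXiv:2311.05913.

\bibitem{LeeLin} D.~T. Lee and A.~K. Lin. Computational complexity of art gallery problems. \emph{IEEE Trans. Inf. Theory} 32(2):276--282, 1986.

\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory of Computing} 6:85--112, 2010.

\bibitem{MP} D.~Marx and M.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{ESA}, 2015. arXiv:1504.05476.

\bibitem{SH} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{Stade} J.~Stade. The point-boundary art gallery problem is $\exists\mathbb R$-hard. arXiv:2210.12817.

\end{thebibliography}
\end{document}
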